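\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\fam}{\mathfrak{F}}
\newcommand{\uGL}{\mathbf{GL}}
\newcommand{\uGm}{\mathbf{G}_{\mathbf{m}}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
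\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GW}{GW}

\title{The Growth Rate of Higher Essential Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex affine algebraic group. Write $m_d(G)$ for the least dimension of a quasi-projective scheme carrying a $G$-torsor that specializes to all $G$-torsors over noetherian affine schemes of dimension at most $d$, so that $m_0(G)$ is the essential dimension of $G$. First, Florence and Rosengarten showed that this sequence is bounded when $G$ is unipotent and otherwise lies between two increasing linear functions. We prove that $m_d(G)/d$ converges, and we compute the limit for every $G$. The limit is $2$, unless the identity component of $G/\rad_u(G)$ is a central torus of dimension at most one. In that case, which includes all finite groups, it is the maximum over all primes $p$ of $1+p^{-1}+\dots+p^{1-r_p}$, where $r_p$ is the $p$-rank of $G$. For $G=(\Z/p)^r$ and large $d$ we find $m_d(G)$ exactly: it is the Griesmer bound for the length of an $r$-dimensional linear code over $\F_p$ of minimum distance $d+1$.
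\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine algebraic group over $\C$. A $G$-torsor $E\to X$ is \emph{weakly versal} for a class of $\C$-schemes if each $G$-torsor over a member $S$ of the class is the pullback of $E$ along some morphism $S\to X$. For spectra of fields, the least possible value of $\dim X$ is the essential dimension of $G$. First, Reichstein and Williams \cite{FRW} and First \cite{First} showed that a finite-dimensional $X$ still suffices for affine schemes of bounded dimension. Let $\catC_d$ be the class of noetherian affine $\C$-schemes of Krull dimension at most $d$, and let
\[
m_d(G)
\]
be the least dimension of a quasi-projective scheme carrying a $G$-torsor that is weakly versal for $\catC_d$. It counts the parameters needed to describe all $G$-torsors over $d$-dimensional rings.

These higher essential dimensions were proposed by First, Florence and Rosengarten \cite[Cor.~1.4]{FFR}. Their definition is worded with test schemes of finite type over the base field, and we denote that variant by $m_d^\ft(G)\leq m_d(G)$. Over $\C$ one has $m_0^\ft(G)=0$, so schemes over extension fields must be admitted if $m_0(G)$ is to be the essential dimension, as it is in \cite{FFR}. For this reason we use the noetherian class of \cite{First}. With either definition, the sequence is bounded when $G$ is unipotent, while for a non-unipotent subgroup of $\uGL_n$ the results of \cite{FFR,First} give
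\[
\left\lfloor\frac{d-2}{n}\right\rfloor\leq m_d^\ft(G)\leq m_d(G)\leq nd+n^2-\dim G .
\]
The two slopes depend on the embedding and differ by a factor of $n^2$. The inequalities do not say whether $m_d(G)$ has a slope, or which features of $G$ govern it. Our main result settles both points.

Call $G$ \emph{small} if the identity component of $G/\rad_u(G)$ is a central torus of dimension at most $1$. Finite groups are small. Let $r_p(G)$ be the largest $r$ such that $G$ contains $(\Z/p)^r$.

\begin{thm}\label{TH:main}
For every complex affine algebraic group $G$, the limit $\rho(G)=\lim_{d\to\infty}m_d(G)/d$ exists, and
\[
\rho(G)=
\begin{cases}
\displaystyle\max_{p\text{ prime}}\ \sum_{0\leq i<r_p(G)}p^{-i} & \text{if $G$ is small,}\\[3ex]
2 & \text{otherwise.}
\end{cases}
\]
\end{thm}

For instance, projective modules of any fixed rank $n\geq2$ over $d$-dimensional rings need $2d+o(d)$ parameters, and so do Azumaya algebras of degree $n$. \'Etale algebras of degree $n$ have slope $\rho(S_n)=2-2^{1-\lfloor n/2\rfloor}$. A nontrivial finite group has slope $1$ exactly when its cohomology is periodic. This parallels Swan's characterization of the groups that act freely on a finite complex homotopy equivalent to a sphere \cite{Swan}.

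For elementary abelian groups we obtain the exact value.

\begin{thm}\label{TH:griesmer}
For every prime $p$ and all $r\geq1$, $d\geq0$,
\[
m_d((\Z/p)^r)\geq\sum_{i=0}^{r-1}\left\lceil\frac{d+1}{p^i}\right\rceil .
\]
Equality holds if $r\leq2$ or $d\geq(r-1)p^r$.
\end{thm}

A representation of $(\Z/p)^r$ that is free outside a subset of codimension $d+1$ amounts to a linear code of minimum distance at least $d+1$. For the torsors arising from representations, the inequality is therefore the Griesmer bound \cite{Griesmer,SS}. The theorem extends it to all weakly versal torsors, with no restriction on the singularities of the base. A different connection between essential dimension and codes was found by Cernele and Reichstein \cite{CR}.

Our lower bounds test only against smooth affine varieties over fields $\C(t_1,\dots,t_N)$, $N\geq 0$. Both theorems thus hold for any class lying between these and the noetherian affine schemes. For groups that are not small, and for connected groups, complex varieties suffice.

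\begin{thm}\label{TH:finite-type}
If $G$ is not small, then $m_d^\ft(G)\geq2d-4$ for all $d$. If $G$ is connected or not small, then $m_d^\ft(G)/d$ also tends to $\rho(G)$.
\end{thm}

We do not determine the slope of $m_d^\ft(G)$ for disconnected small groups, and we do not treat positive characteristic.

\medskip

There are two lower bounds, of different origin. The slope $2$ is forced by the hard Lefschetz theorem for intersection cohomology, combined with Nori's connectivity theorem. Theorem~\ref{TH:griesmer} concerns torsion classes, which that argument cannot see. We instead consider an equivariant morphism $U\to E$ from the total space of a family of test torsors, and take the equivariant class of the main component of its $p$-fold fiber power. This class is a polynomial over $\F_p$ of degree at most $(p-1)\dim E$. It vanishes to order $d+1$ at all nonzero points of $\F_p^r$ and does not vanish at the origin, which bounds its degree from below. The construction is modeled on Steenrod's cyclic powers. For another use of equivariant Chow groups in essential dimension, see Haution \cite{Haution}.

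The upper bound $2$ comes from suitable linear representations. For small groups, representations do not suffice in general (Example~\ref{EX:S3}), and we use a variety of determinantal type, built in three steps. First, a bounded number of parameters makes all stabilizers of prime power order (Theorem~\ref{TH:no-fixed}). Next, a bounded number of further parameters allows us to discard, at each point, the coordinates that are fixed by the central elements of order $p$ in the stabilizer. The discarded coordinates vary from point to point. Finally, a single equivariant matrix of almost minimal rank carries out all of these projections at once (Theorem~\ref{TH:matrices}).

\medskip

Section~\ref{sec:prelim} fixes conventions and records two general position lemmas. Section~\ref{sec:two} deals with the slope $2$, and Section~\ref{sec:griesmer} proves Theorem~\ref{TH:griesmer}. Sections~\ref{sec:prime-power} and~\ref{sec:matrices} prove Theorems~\ref{TH:no-fixed} and~\ref{TH:matrices}. They are combined in Section~\ref{sec:main}, where Theorems~\ref{TH:main} and~\ref{TH:finite-type} are deduced.

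\section{Preliminaries}\label{sec:prelim}

Schemes are over $\C$, varieties are integral, representations are finite-dimensional, and reductive groups need not be connected. A point of a complex variety means a complex point, and the empty set has infinite codimension. Groups act on the left, and $G_y$ is the stabilizer of $y$. A $G$-torsor $E\to X$ specializes to a $G$-torsor $P\to S$ if and only if there is an equivariant morphism $P\to E$.

For a finite group $H$ we use rational linear combinations of representations. We write $V\geq W$ if every irreducible representation has nonnegative multiplicity in $V-W$.

\begin{lem}\label{LM:reductions}
\begin{enumerate}[label=(\roman*)]
\item $m_d(G)=m_d(G/\rad_u(G))$, and likewise for $m_d^\ft$.
\item If $A\leq G$ is finite, then $m_d(A)\leq m_d(G)+\dim G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $G=\rad_u(G)\rtimes L$. The twist of $\rad_u(G)$ by a $G$-torsor over an affine scheme $S$ is filtered by vector bundles, so it has trivial $\HH^1$. Hence $L\to G$ and $G\to L$ induce mutually inverse bijections between $\HH^1(S,L)$ and $\HH^1(S,G)$. Extension of structure group along either map thus preserves weak versality.

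(ii) Let $E\to X$ be weakly versal for $\catC_d$. An $A$-torsor $P$ over a scheme in $\catC_d$ maps equivariantly to $G\times^AP$, hence to $E$. So $E\to E/A$ is weakly versal, and $E/A$ is quasi-projective if $X$ is.
\end{proof}

For schemes of finite type, the next lemma is \cite[Prop.~5.2]{FRW}.

\begin{lem}\label{LM:avoid}
Let $P\to S$ be a $G$-torsor with $S\in\catC_d$. Let $V$ be a representation of $G$ and $Z\subseteq V$ a closed $G$-stable subset of codimension $>d$. Then there is an equivariant morphism $P\to V-Z$.
\end{lem}

\begin{proof}
Choose a surjection of vector bundles $\bbA^M_S\to(P\times V)/G$ and let $Z_M$ be the preimage of $(P\times Z)/G$. Every scheme-theoretic point of $Z_M$ has codimension $>d$ in $\bbA^M_S$. Choose $c\in\C$ such that the hyperplane $x_M=c$ contains none of the finitely many irreducible components of $Z_M$, and let $Z_{M-1}\subseteq\bbA_S^{M-1}$ be the intersection. Its points have codimension $>d+1$ in $\bbA_S^M$, hence $>d$ in $\bbA_S^{M-1}$. After $M$ steps we reach $Z_0\subseteq S$, which must be empty. The chosen constants form a section that misses $Z_M$.
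\end{proof}

\begin{lem}\label{LM:generic}
Let $\Gamma$ be a finite group, $Y$ an affine $\Gamma$-variety, $V$ a representation and $B\subseteq Y\times V$ a constructible set. Suppose that $B_y\cap V^{\Gamma_y}$ has codimension $>\dim Y$ in $V^{\Gamma_y}$ for all $y\in Y$. Then the graph of some equivariant morphism $Y\to V$ misses $B$.
\end{lem}

\begin{proof}
Let $L$ be a finite-dimensional space of equivariant morphisms $Y\to V$ that generates all of them over $\C[Y]^\Gamma$. By interpolation and averaging, each evaluation map $L\to V^{\Gamma_y}$ is onto. The set of $(y,f)\in Y\times L$ with $(y,f(y))\in B$ therefore has dimension $<\dim L$.
\end{proof}

We will combine this with a standard count for matrices, applied to each isotypic component. For an $H$-linear map $\varphi:V\to V'$ and a representation $W$ of $H$,
\begin{equation}\label{EQ:codim}
\parbox{0.84\textwidth}{if $\im\varphi\geq W+b\,\C[H]$, then the $\alpha\in\Hom_H(W,V)$ for which $\varphi\alpha$ is not injective form a set of codimension $>b$.}
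\end{equation}

\section{Groups of Slope Two}\label{sec:two}

In this section $G$ is reductive and cohomology has rational coefficients. For a representation $V$, let $V^\circ$ be the set of points with closed orbit and trivial stabilizer. By Luna's slice theorem \cite{Luna}, it is open and is a $G$-torsor over an open subset of $\Spec\C[V]^G$.

\begin{lem}\label{LM:half}
Let $G\leq\uGL_n$ and $0<\eps<\frac12$. There is a representation $V\neq0$ such that, for all $m$, the complement of $(V^m)^\circ$ has codimension at least $(\frac12-\eps)m\dim V-n^2$.
\end{lem}

\begin{proof}
Passing to a closed subgroup enlarges $(V^m)^\circ$, so we may take $G=\uGL_n$. Let $V$ be the $M$-th tensor power of the sum of the standard representation, its dual and $2n$ trivial representations. Put $F(x)=(1-\frac1n\sin^2\pi x)^M$, and choose $M$ so that $\int_0^1F<\eps$. If $g$ has eigenvalues $e^{2\pi ix_1},\dots,e^{2\pi ix_n}$ with $x_j$ real, then
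\[
\frac{\operatorname{tr}(g|V)}{\dim V}=\Big(1-\frac1n\sum_j\sin^2\pi x_j\Big)^M\leq F(x_1).
\]
The function $F$ decreases on $[0,\frac12]$ and increases on $[\frac12,1]$. For $g$ of prime order $p$, we get
\[
\frac{\dim V^g}{\dim V}\leq\frac1p\sum_{j=0}^{p-1}F(j/p)\leq\frac1p+\eps .
\]
Letting $p\to\infty$ shows that a nontrivial cocharacter fixes a subspace of dimension at most $\eps\dim V$. As $V$ is self-dual, the nonnegative weight spaces of the cocharacter have total dimension at most $(\frac12+\eps)\dim V$.

By the Hilbert--Mumford criterion, a point outside $(V^m)^\circ$ either has a limit under a nontrivial cocharacter or is fixed by an element of prime order. It thus lies in $G\cdot(V')^m$, where $V'$ is a sum of weight spaces of the diagonal torus and $\dim V'\leq(\frac12+\eps)\dim V$. There are finitely many such $V'$.
\end{proof}

Applying Lemma~\ref{LM:avoid} to $(V^m)^\circ$, with $m$ as small as possible, gives:

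\begin{cor}\label{CR:two-upper}
$\limsup_d m_d(G)/d\leq2$.
\end{cor}

We turn to the lower bound. Maps out of intersection cohomology like the one in the next proof go back to \cite{BBFGK}.

\begin{lem}\label{LM:lefschetz}
Let $f:W\to X$ be a morphism from a smooth variety to a quasi-projective scheme, and let $\calV$ be a vector bundle on $X$. There is $h\in\HH^2(W)$ which divides every homogeneous polynomial in the Chern classes of $f^*\calV$ of cohomological degree $>\dim X$.
\end{lem}

\begin{proof}
Replace $X$ by the closure of $f(W)$, and then by a projective compactification over which $\calV$ extends. To find one, twist $\calV$ so that it is globally generated and take the closure of the graph of the resulting map to a Grassmannian.

Let $X'\to X$ be a resolution. Let $W'\to W$ be proper and birational, with $W'$ smooth, such that $f$ lifts to $W'\to X'$. By the decomposition theorem \cite{BBD}, $\IH^*(X)$ is a summand of the $\HH^*(X)$-module $\HH^*(X')$. Pullback followed by pushforward gives an $\HH^*(X)$-linear map
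\[
\sigma:\IH^*(X)\to\HH^*(X')\to\HH^*(W')\to\HH^*(W),
\]
which we normalize by $\sigma(1)=1$. Let $\ell$ be an ample class on $X$. If $q\in\HH^i(X)$ and $i>\dim X$, then hard Lefschetz \cite{BBD} gives $q\cdot1=\ell\cdot y$ for some $y\in\IH^{i-2}(X)$. Hence $f^*q=f^*\ell\cdot\sigma(y)$.
\end{proof}

We use Nori's connectivity theorem \cite{Nori} in the following form. Let $Y$ be a smooth projective variety with an ample bundle $\calO(1)$, let $0<n<\dim Y$, and let $e$ be sufficiently large. Let $B'$ be a quasi-projective variety with a smooth morphism to the space of tuples of sections of $\calO(e)$ that cut out smooth $n$-dimensional complete intersections. If $\mathcal Y\subseteq Y\times B'$ is the corresponding family, then $\HH^i(Y\times B')\to\HH^i(\mathcal Y)$ is bijective for $i<2n$.

\begin{lem}\label{LM:nori}
Let $d\geq3$ and let $E\to X$, with $X$ of finite type, be a $G$-torsor that is weakly versal for smooth affine complex varieties of dimension $d$. Then there are a smooth variety $W$, a morphism $f:W\to X$ and a homomorphism of graded rings
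\[
\HH^*(W)\to\HH^*(BG)/\HH^{>2d-2}(BG)
\]
that sends the characteristic classes of $f^*E$ to the universal ones.
\end{lem}

\begin{proof}
We start with a Godeaux--Serre construction, as in Ekedahl \cite{Ekedahl}. Let $\hat G=G\times\uGm$ act on $\hat V=V\oplus\C^M$, where $\uGm$ acts by scalars and $G$ acts trivially on $\C^M$. Put $U=V^\circ\times(\C^M-0)$. This is a $\hat G$-torsor over a smooth open subset of $\Proj\C[\hat V]^G$. By Lemma~\ref{LM:half}, we can choose $V$ and $M$ so that the complements of $U$ and of $U/\hat G$ have arbitrarily large codimension.

A general linear section $Y$ of dimension $2d$ then lies in $U/\hat G$, and is smooth and projective. Let $D$ be a general hyperplane section of $Y$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part~II, \S1.2]{GM}, the cohomology of $Y$ agrees with $\HH^*(B\hat G)=\HH^*(BG)[z]$ in degrees $<2d$, and that of $D$ does so in degrees $<2d-1$. The class of $D$ is a nonzero multiple of $z$. Put $J=Y-D$. The Gysin sequence shows that the induced $G$-torsor on $J$ gives $\HH^i(BG)\cong\HH^i(J)$ for $i\leq2d-2$.

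For large $e$, let $B\subseteq\HH^0(Y,\calO(e))^d$ be the open set of tuples that cut out smooth complete intersections in both $Y$ and $D$. Each $b\in B$ defines a smooth affine $d$-fold $S_b\subseteq J$. All our data are defined over a countable algebraically closed field $k_0$. Choose $b\in B(\C)$ generic over $k_0$. By hypothesis, $E$ specializes to the torsor on $S_b$, and the specialization is defined over a finitely generated extension of $k_0(B)$. Spreading out, we get an affine variety $B'$ that is smooth over $B$, and a morphism $f:W\to X$ from the total space $W\subseteq J\times B'$ of the family, such that $f^*E$ is the torsor pulled back from $J$.

Restriction of sections from $Y$ to $D$ is onto for large $e$, so Nori's theorem applies over $B'$ both to $Y$, with $n=d$, and to $D$, with $n=d-1$. The Gysin sequences and the five lemma show that $\HH^i(J\times B')\to\HH^i(W)$ is bijective for $i\leq2d-2$. Compose its inverse with restriction to $J\times\{b'\}$ for any $b'\in B'$.
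\end{proof}

\begin{prp}\label{PR:two-lower}
If $G$ is not small, then $m_d^\ft(G)\geq2d-4$.
\end{prp}

\begin{proof}
We may assume that $d\geq3$. Let $E\to X$ be as in Lemma~\ref{LM:nori}, with $X$ quasi-projective. Let $V$ be a faithful representation, put $j=\lfloor(d-1)/2\rfloor$, and let $q=c_2(V\oplus V^*)^j\in\HH^{4j}(BG)$. Note that $2d-4\leq4j\leq2d-2$. If $\dim X<2d-4$, then Lemmas~\ref{LM:lefschetz} and~\ref{LM:nori} show that $q$ is divisible by some $h\in\HH^2(BG)$.

There is a nontrivial cocharacter $\lambda$ with $\lambda^*h=0$. This is clear if $G$ has rank at least $2$. Otherwise, since $G$ is not small, a maximal torus has dimension $1$ and is inverted by an element of $G$, so $\lambda^*h=-\lambda^*h$ for all $\lambda$. On the other hand, $\lambda^*c_2(V\oplus V^*)=-(\sum w_i^2)z^2$ in $\HH^*(B\uGm)=\Q[z]$, where the $w_i$ are the weights of $\lambda$ on $V$. Thus $\lambda^*q\neq0$, a contradiction.
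\end{proof}

\section{Elementary Abelian Groups and the Griesmer Bound}\label{sec:griesmer}

In this section $A=\mu_p^r$, and homology and cohomology have coefficients in $\F_p$. We first construct the test torsor. Put $N=r(d+1)$ and let $A$ act diagonally on $\bbA^N$, with each of its $r$ coordinate characters occurring $d+1$ times. Fix distinct $\alpha_1,\dots,\alpha_N$ on the unit circle. Let $\Lambda$ be the affine space of monic polynomials of degree $d$, and put
\[
J=\{(x,t,\phi)\in\bbA^N\times\bbA^N\times\Lambda\,:\,t_ix_i^p=\phi(\alpha_i)\text{ for all }i\},
\]
with $A$ acting on $x$ only. The projection to $x$ makes $J$ a torsor under a vector bundle over the open set of vectors with at most $d$ zero coordinates. So $J$ is a smooth affine variety on which $A$ acts freely. Let $\pi:J\to\bbA^N$ be the projection to $t$. Its fibers over $\uGm^N$ are finite over $\Lambda$. The generic fiber of $\pi$ is thus an $A$-torsor over a smooth affine variety of dimension $d$ over $\C(t_1,\dots,t_N)$.

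\begin{lem}\label{LM:injective}
Let $B\subseteq\bbA^N$ be open and dense, and let $U=\pi^{-1}(B)$. Then $\HH^i(BA)\to\HH^i_A(U)$ is injective for $i\leq2d$.
\end{lem}

\begin{proof}
Let
\[
M=\{(x,s)\in\C^2\,:\,|s|=1,\ sx^p\in[0,1]\},\qquad\partial M=\{(x,s)\in M\,:\,|x|=1\},
\]
with $\mu_p$ acting on $x$. The space $M$ deformation retracts to the circle $x=0$, around which $\partial M$ winds $p$ times. Let $\Sigma\subseteq M^N$ consist of the tuples with at most $d$ entries outside $\partial M$. The group $A\leq\mu_p^N$ acts on it.

We claim that there is a continuous $A$-map $\Sigma\to U$. Given $(x_i,s_i)_i\in\Sigma$, put $\xi_i=s_ix_i^p$ and
\[
\phi(z)=z^{d-N}\prod_{j=1}^N\big(z-(1-\xi_j)\alpha_j\big).
\]
At least $N-d$ of the $\xi_j$ equal $1$, so $\phi\in\Lambda$. We have $\phi(\alpha_i)=\xi_i\nu_i$, where
$\nu_i=\alpha_i^{d-N+1}\prod_{j\neq i}(\alpha_i-(1-\xi_j)\alpha_j)$ never vanishes. Setting $t_i=s_i\nu_i$ gives a point $(x,t,\phi)\in J$ with all $t_i\neq0$. Now $B$ contains a real torus $\{|t_i|=R_i\}$: take a nonzero polynomial that vanishes outside $B$, and choose radii for which one of its monomials dominates the sum of the others. Replacing $(x_i,t_i)$ by $(\lambda_ix_i,\lambda_i^{-p}t_i)$, where $\lambda_i=(|t_i|/R_i)^{1/p}$, proves the claim.

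Let $K_\bullet$ be a free resolution of $\F_p$ over $\F_p[\mu_p]$. As $\partial M$ is path connected, there is an equivariant augmentation-preserving chain map from $K_{\leq1}$ to the singular chains $C_\bullet(\partial M)$. It extends to $K_\bullet\to C_\bullet(M)$, because $\HH_1(\partial M)\to\HH_1(M)$ is zero and $\HH_i(M)=0$ for $i\geq2$. Cross products give an equivariant chain map $K_\bullet^{\otimes N}\to C_\bullet(M^N)$. In total degree at most $2d+1$, no more than $d$ tensor factors have degree $\geq2$, so in these degrees the image lies in $C_\bullet(\Sigma)$.

We have thus mapped the part of degree $\leq2d+1$ of a free resolution over $\F_p[A]$ equivariantly to $C_\bullet(U)$, preserving augmentations. By the comparison theorem for resolutions, $\HH_i(U/A)\to\HH_i(BA)$ is onto for $i\leq2d$.
\end{proof}

\begin{prp}\label{PR:polynomial}
Let $E\to X$ be an $A$-torsor, with $X$ quasi-projective, that specializes to the generic fiber of $\pi$. Then there is $q\in\F_p[x_1,\dots,x_r]$ of degree at most $(p-1)\dim X$ such that $q(0)\neq0$ and $q$ vanishes to order at least $d+1$ at every nonzero point of $\F_p^r$.
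\end{prp}

\begin{proof}
Spreading out gives an equivariant morphism $f:U\to E$, with $U$ as in Lemma~\ref{LM:injective}. Let $Y$ be the closure of its image, and let $n=\dim Y\leq\dim X$. Let $A$ act diagonally on $U^p$, and let $C=\langle c\rangle\cong\Z/p$ act by
\[
c(u_0,\dots,u_{p-1})=(u_{p-1},u_0,\dots,u_{p-2}).
\]
By generic smoothness, the closed subscheme $U\times_Y\dots\times_YU$ of $U^p$ is smooth of codimension $(p-1)n$ at a general point of the diagonal. Exactly one of its irreducible components, say $Z$, therefore contains the diagonal. It is stable under $A\times C$.

Identify $A\times C$ with $\F_p^r\times\F_p$, where $c=(0,1)$. Regard the coordinates $x_1,\dots,x_r,z$ as characters, and identify these with their first Chern classes. They generate a polynomial subring of $\HH^*(B(A\times C))$, which is the Chow ring of $B(A\times C)$ modulo $p$. The variety $U^p$ is open in an affine bundle over an open subset of a representation of $A\times C$. By localization and homotopy invariance \cite{EG}, its equivariant Chow ring is generated by $x_1,\dots,x_r,z$. Hence the class of $Z$ in $\HH^*_{A\times C}(U^p)$ is the image of a homogeneous polynomial $\Pi(x,z)$ of degree $(p-1)n$. We take $q(x)=\Pi(x,1)$.

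Restrict to the group $C$ and to a general diagonal point $(u,\dots,u)$. There $Z$ is smooth, and its normal space is $(T_{f(u)}Y)^p$ modulo the diagonal. This representation contains each nontrivial character of $C$ exactly $n$ times. Taking its top Chern class gives $\Pi(0,z)=((p-1)!\,z^{p-1})^n$. Thus $q(0)\neq0$.

Now let $g\in A$ be nontrivial, with coordinates $g_1,\dots,g_r\in\F_p$, and consider
\[
\Delta_g=\{(u,gu,\dots,g^{p-1}u)\,:\,u\in U\}\cong U .
\]
This subvariety is stable under $A$ and is fixed pointwise by $C_g=\langle(g,c)\rangle$. It misses $Z$, because $f(gu)=gf(u)\neq f(u)$. Since $A\times C=A\times C_g$, the polynomial $\Pi$ maps to zero in
\[
\HH^*_{A\times C}(\Delta_g)=\HH_A^*(U)\otimes\HH^*(BC_g).
\]
The characters $x_i-g_iz$ are trivial on $C_g$ and map to $x_i\otimes1$, while $z$ maps to $1\otimes z$. Write
\[
\Pi=\sum_j\Pi_j(x_1-g_1z,\dots,x_r-g_rz)\,z^{(p-1)n-j}
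\]
with $\Pi_j$ homogeneous of degree $j$. Then each $\Pi_j(x)$ vanishes in $\HH_A^{2j}(U)$. By Lemma~\ref{LM:injective}, $\Pi_j=0$ for $j\leq d$. This says that $q$ vanishes to order at least $d+1$ at $(g_1,\dots,g_r)$.
\end{proof}

Polynomials with this kind of vanishing on the hypercube were studied by Sauermann and Wigderson \cite{SW}, and in positive characteristic by Menezes \cite{Menezes}, whose setting overlaps with our case $p=2$. We include a short proof of the bound that we need.

\begin{lem}\label{LM:degree}
If $q\in\F_p[x_1,\dots,x_r]$ vanishes to order at least $d+1$ at all nonzero points of $\F_p^r$ and $q(0)\neq0$, then
\[
\deg q\geq(p-1)\sum_{i=0}^{r-1}\left\lceil\frac{d+1}{p^i}\right\rceil .
\]
\end{lem}

\begin{proof}
For $F\in\F_{p^r}[x_1,\dots,x_r]$, put $\Tr F=\sum_{v\in\F_p^r}F(x+v)$. Since $\sum_{v\in\F_p}v^j=0$ for $0\leq j<p-1$, we have $\deg\Tr F\leq\deg F-r(p-1)$. Being invariant under translations, $\Tr F$ is a polynomial in the $y_i=x_i-x_i^p$, and as such it has degree at most $(\deg F-r(p-1))/p$.

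Let $\eta_1,\dots,\eta_r$ be a basis of $\F_{p^r}$ over $\F_p$, and consider the power series $\xi_i(s)=\sum_{e\geq0}(\eta_is)^{p^e}$. They satisfy $\xi_i-\xi_i^p=\eta_is$. The Moore matrix $(\eta_i^{p^e})_{i,\,0\leq e<r}$ is invertible, so for each $e<r$ there is a linear form $F_e$ with $F_e(\xi(s))=s^{p^e}+O(s^{p^r})$. Write $d=\sum_{e<r}d_ep^e$ with all $d_e\geq0$ and $d_e<p$ for $e<r-1$, and put $F=\prod_eF_e^{d_e}$.

In $\Tr(qF)(\xi(s))$, the terms with $v\neq0$ are divisible by $s^{d+1}$, and the term with $v=0$ is $q(0)s^d+O(s^{d+1})$. Hence $\Tr(qF)$ has degree at least $d$ in the $y_i$, that is,
\[
pd\leq\deg q+\sum_ed_e-r(p-1).
\]
Therefore
\[
\deg q\geq r(p-1)+\sum_ed_e(p^{e+1}-1)=(p-1)\sum_{i=0}^{r-1}\left(1+\left\lfloor\frac{d}{p^i}\right\rfloor\right),
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:griesmer}]
The inequality follows from Proposition~\ref{PR:polynomial} and Lemma~\ref{LM:degree}. For equality, we recall the codes of Solomon and Stiffler \cite{SS}. Write $d+1=sp^{r-1}-\sum_{i=1}^{r-1}n_ip^{i-1}$ with $0\leq n_i<p$. Take every line in the character group of $A$ with multiplicity $s$. For each $i$, choose $n_i$ subspaces of dimension $i$, and for each of these remove one copy of every line in it. This is possible when $s\geq(r-1)(p-1)$, in particular when $d\geq(r-1)p^r$. It is also possible when $r=2$, by removing distinct lines.

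Choose a generator of each remaining line, counted with multiplicity, and let $V$ be the sum of these characters. Then
\[
\dim V=s\,\frac{p^r-1}{p-1}-\sum_in_i\frac{p^i-1}{p-1}=\sum_{i=0}^{r-1}\left\lceil\frac{d+1}{p^i}\right\rceil .
\]
A nontrivial $g\in A$ pairs nontrivially with $p^{r-1}$ lines, at most $p^{i-1}$ of which lie in a given $i$-dimensional subspace. So $V^g$ has codimension at least $d+1$. By Lemma~\ref{LM:avoid}, $V^\circ\to V^\circ/A$ is weakly versal for $\catC_d$.
\end{proof}

\section{Reduction to Stabilizers of Prime Power Order}\label{sec:prime-power}

Let $H$ be a finite group whose order has at least two prime divisors. Let $I\subseteq\C[H]$ be the augmentation ideal, and put $W=I\oplus I$ and $n=\dim W$. Note that $W^H=0$.

\begin{thm}\label{TH:no-fixed}
Every $H$-torsor over an affine $\C$-scheme, of any dimension, admits an equivariant morphism to $W-0$.
\end{thm}

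In topology, this failure of the Borsuk--Ulam theorem is derived from equivariant self-maps of spheres of degree zero. The idea goes back to Conner and Floyd \cite{CF}; see also \cite{Bartsch} and \cite[Lem.~14]{Leary}. We construct an algebraic map of this kind, and replace extension over cells by patching. Let
\[
Q=\{(a,c,a^*,c^*)\in W\times W^*\,:\,a^*(a)+c^*(c)=1\}.
\]
The projection $(a,c):Q\to W-0$ is an affine bundle. A continuous map $Q\to W-0$ therefore has a degree, defined by its effect on $\HH^{2n-1}(-,\Z)$.

\begin{lem}\label{LM:degree-zero}
There is an equivariant morphism $\psi:Q\to Q$ of degree $0$.
\end{lem}

\begin{proof}
The Sylow subgroups of $H$ are proper, their indices have no common factor, and each of them is the stabilizer of infinitely many points of $I$. We can therefore choose a finite $H$-stable set $\Omega\subseteq I-0$ and an invariant function $\sigma:\Omega\to\{\pm1\}$ with $\sum_{\lambda\in\Omega}\sigma(\lambda)=-1$.

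Put $\theta=a^*(a)$. For $\lambda\in\Omega$, let $Z_\lambda\subseteq Q$ be the subscheme $c=\theta\lambda$. On it we have $\theta(1+c^*(\lambda))=1$. Hence the $Z_\lambda$ are disjoint from one another and from $\{a=0\}$. By the Chinese remainder theorem and averaging, there is an equivariant morphism $c':Q\to I$ that equals $c$ on $\{a=0\}$ and is congruent to $c-\theta\lambda$ modulo the square of the ideal of $Z_\lambda$. Thus
\begin{equation}\label{EQ:germ}
c'=(1+m_\lambda)(c-\theta\lambda)
\end{equation}
for a matrix $m_\lambda$ that vanishes on $Z_\lambda$. The zero set of $c'$ is consequently the disjoint union of the $Z_\lambda$ and a closed set $Z'$, and $a$ vanishes nowhere on it.

The stabilizer $H_\lambda$ fixes a nonzero vector of $I$, so $I=\C\oplus I'$ as an $H_\lambda$-module. The $H_\lambda$-equivariant map $\phi_\lambda(a_0,a_1)=(a_0^{1+\sigma(\lambda)},a_1)$ sends $I-0$ to itself with degree $1+\sigma(\lambda)$. Choose these maps compatibly along each orbit in $\Omega$. There is an equivariant morphism $a':Q\to I$ that equals $\phi_\lambda(a)$ on $Z_\lambda$ and $a$ on $Z'$. We claim that $(a',c'):Q\to W-0$ has degree $0$.

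The generator of $\HH^{2n-1}(W-0,\Z)$ comes from a class supported on $(I-0)\times0$, namely the product of the top class of $I-0$ and the Thom class of the second factor. So the degree of a map $(u,v):Q\to W-0$ is a sum of contributions, one for each part of any decomposition of $\{v=0\}$ into finitely many disjoint closed sets. By excision, a contribution depends only on the map near that part, up to homotopies that preserve the zero set of $v$.

The maps $(a,c')$ and $(a,c-\theta\lambda)$ are linearly homotopic to $(a,c)$, so they have degree $1$. By \eqref{EQ:germ}, $Z_\lambda$ makes the same contribution to both, and this contribution must be $1$. Near $Z'$, the map $(a',c')$ is linearly homotopic to $(a,c')$. Near $Z_\lambda$, it is linearly homotopic to $(\phi_\lambda(a),c')$. Passing from $a$ to $a'$ thus leaves the contribution of $Z'$ unchanged and multiplies that of $Z_\lambda$ by $1+\sigma(\lambda)$. The degree of $(a',c')$ is $1+\sum\sigma(\lambda)=0$.

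Since $Q$ is affine, $(a',c')$ lifts to a morphism $Q\to Q$. Averaging its $W^*$-component makes the lift equivariant.
\end{proof}

We need three published results. Let $K$ be a field of characteristic $0$, and note that $n\geq3$.
\begin{enumerate}[label=(\Alph*)]
\item The monoid of $\bbA^1$-homotopy classes of self-maps of $\bbA^n_K-0$ is the multiplicative monoid of the Grothendieck--Witt ring $\GW(K)$, compatibly with field extensions \cite[Cor.~6.43]{Morel}. For $K=\C$, the class of a map is its topological degree.
\item Two morphisms from a smooth affine $K$-variety to $\bbA^n_K-0$ that agree in the $\bbA^1$-homotopy category differ by a product of elementary matrices over the coordinate ring. See \cite[\S4.2]{AHW} and \cite[Thm.~2.1]{Fasel}.
\item Let $\calW$ be a vector bundle on an affine scheme $S$ that is the union of principal open sets $S_a$ and $S_b$. Let $\gamma$ be an automorphism of $\calW$ over $S_{ab}$ that is joined to the identity by an automorphism over $S_{ab}\times\bbA^1$. Then $\gamma=\gamma_a\gamma_b$, where $\gamma_a$ and $\gamma_b$ are automorphisms over $S_a$ and $S_b$ \cite[Lem.~1 and proof of Thm.~1]{Quillen}.
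\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{TH:no-fixed}]
Let $R=\C[H]$, and let $K$ be the function field of $R^\circ/H$. Twist $W$, $Q$ and $\psi$ by the generic fiber of $R^\circ\to R^\circ/H$, and choose a basis $e_1,\dots,e_n$ of the twist of $W$. By (A), the twist of $\psi$ has a class in $\GW(K)$. Over $\overline K$ this map is conjugate to $\psi$, so the class has rank $0$. It is thus an integral combination of elements $\langle u\rangle-1$. These have square zero, because $-1$ is a square in $K$. So some iterate $\psi^M$ has a null-homotopic twist.

By (B), the $W$-component of the twist of $\psi^M$ equals $\gamma e_1$, where $\gamma$ is a product of elementary matrices whose entries are functions on the twist of $Q$. The basis, the elementary matrices and this identity all spread out over a dense open set $S_0\subseteq R^\circ/H$.

Now let $P\to S$ be an $H$-torsor with $S$ affine, and let $\calW$ and $\mathcal Q$ be the twists of $W$ and $Q$. We must find a nowhere vanishing section of $\calW$. Zariski locally, $P$ is pulled back from $S_0$. Indeed, the twist of $R$ is a trivial bundle near any given point, and the preimage of $S_0$ is dense in the fiber at that point, so some constant section meets it there. Choose functions $b_1,\dots,b_m$ with sum $1$ such that $P$ is pulled back from $S_0$ over each $S_{b_j}$. In particular, $\calW$ has a basis $e_1,\dots,e_n$ over $S_{b_j}$.

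We show by induction on $j$ that $\calW$ has a nowhere vanishing section over $S_{b_1+\dots+b_j}$. The case $j=1$ is clear. Put $a=b_1+\dots+b_{j-1}$ and $b=b_j$, and replace $S$ by $S_{a+b}$, so that $S=S_a\cup S_b$. The section given over the affine scheme $S_a$ lifts to a section $q$ of $\mathcal Q$. Let $w$ be the $\calW$-component of $\psi^M(q)$. It vanishes nowhere on $S_a$, and $w=\gamma(q)e_1$ on $S_{ab}$. A product of elementary matrices is joined to the identity, so (C) gives $\gamma(q)=\gamma_a\gamma_b$. The sections $\gamma_a^{-1}w$ over $S_a$ and $\gamma_be_1$ over $S_b$ agree on $S_{ab}$ and vanish nowhere.
\end{proof}

\section{Equivariant Matrices of Small Rank}\label{sec:matrices}

Let $\Gamma$ be a finite group and $R=\C[\Gamma]$. A \emph{matrix} on a $\Gamma$-variety $Y$ is an equivariant morphism $\Phi:Y\to\Hom(V,V')$, where $V$ and $V'$ are representations of $\Gamma$. Its \emph{rank} is the maximum of the ranks of the $\Phi(y)$. The image of $\Phi(y)$ is a representation of $\Gamma_y$. We wish to make these images large while keeping the rank small.

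Let $\fam$ be a nonempty set of subgroups of $\Gamma$, closed under conjugation and under taking subgroups. A \emph{monotone system} on $\fam$ assigns to each $H\in\fam$ a rational combination $W_H\geq0$ of representations of $H$, compatibly with conjugation, such that
\[
W_H|_K\leq W_K\qquad\text{whenever }K\leq H .
\]
We write $W_1$ for the term attached to the trivial subgroup.

\begin{thm}\label{TH:matrices}
Let $(W_H)_{H\in\fam}$ be a monotone system, $Y$ an affine $\Gamma$-variety, $b\geq0$ an integer and $\eps>0$. For all sufficiently large $m$, there is a matrix $\Phi$ on $Y$ of rank at most $m(\dim W_1+\eps)$ such that
\[
\im\Phi(y)\geq mW_{\Gamma_y}+bR\qquad\text{whenever }\Gamma_y\in\fam .
\]
\end{thm}

\begin{proof}
Consider the following weaker statement, which involves only one point for each subgroup.
\begin{enumerate}
\item[$(*)$] For each $\eps>0$, there are $\ell\geq1$ and a matrix $\Psi$ on $R$ of rank at most $\ell(\dim W_1+\eps)$ such that, for every $H\in\fam$, some $y\in R^H$ satisfies $\im\Psi(y)\geq\ell W_H$ as representations of $H$.
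\end{enumerate}

\emph{Step 1: $(*)$ implies the theorem for $\fam$.} The inequality in $(*)$ holds on a dense open subset $O_H$ of $R^H$. Put $n=\lceil m/\ell\rceil+\dim Y$. The tuples in $(R^H)^n$ with more than $\dim Y$ entries outside $O_H$ form a set of codimension $>\dim Y$. By Lemma~\ref{LM:generic}, there are equivariant morphisms $f_1,\dots,f_n:Y\to R$ such that, whenever $\Gamma_y\in\fam$, at least $m/\ell$ of the $f_i(y)$ lie in $O_{\Gamma_y}$. Then
\[
\Phi=(\Psi\circ f_1)\oplus\dots\oplus(\Psi\circ f_n)\oplus\mathrm{id}_{R^b}
\]
has the required images. Its rank is at most $m(\dim W_1+\eps)+O(1)$ as $m\to\infty$. This suffices, since $\eps$ is arbitrary.

\smallskip

\emph{Step 2: proof of $(*)$ by induction on $|\fam|$.} If $\fam=\{1\}$, take the identity of a trivial representation of dimension $\ell\dim W_1$. Otherwise, let $K$ be a maximal member of $\fam$, let $N$ be its normalizer, and let $\fam'$ be $\fam$ with the conjugates of $K$ removed. By induction and Step 1, the theorem holds for $\fam'$. Apply it with $Y=R$ and $b=|\Gamma|$ to get $\Phi:R\to\Hom(V,V')$. As $W_K$ is invariant under $N$, we have $(\Ind_K^NW_K)|_K=[N:K]W_K$. We may therefore take $m$ so divisible that $mW_K$ is the restriction of a representation $W$ of $N$. We will prove $(*)$ with $\ell=m$.

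For each $H\in\fam$, choose $y_H\in R$ with stabilizer exactly $H$. Disjoint closed $N$-stable sets are separated by invariants, so there are $N$-invariant polynomial functions $u_0$ and $v$ on $R$ with the following properties.
\begin{itemize}
\item $u_0$ vanishes on $R^K$. It is nonzero at $gy_K$ for $g\notin N$, and at $gy_H$ for all $g\in\Gamma$ and $H\in\fam'$.
\item $v$ vanishes on $R^g$ for all $g\in\Gamma-K$, and $v(y_K)\neq0$.
\end{itemize}
At a point $y$ of the affine $N$-variety $Y'=\{u_0v\neq0\}$, the stabilizer $\Gamma_y=N_y$ is a proper subgroup of $K$. By monotonicity, $\im\Phi(y)\geq W+bR$ as representations of $N_y$. Lemma~\ref{LM:generic} for $N$, together with \eqref{EQ:codim}, gives an $N$-equivariant $\alpha:Y'\to\Hom(W,V)$ such that $\Phi\alpha$ is injective everywhere. Since $Y'$ is affine, $\Phi\alpha$ has a left inverse $\beta$, which we make $N$-equivariant by averaging. After clearing denominators, $\alpha$ and $\beta$ are defined on all of $R$ and satisfy
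\[
\beta\Phi\alpha=(u_0v)^e\,\mathrm{id}_W\qquad\text{for some }e\geq0 .
\]

Put $u=\prod_{g\in\Gamma/N}gu_0$ and $\theta=(u/u_0)^e$. Then $u$ is $\Gamma$-invariant and $\theta(y_K)\neq0$. Write $\Ind_N^\Gamma W=\bigoplus_{g\in\Gamma/N}gW$, and let
\[
\tilde\alpha:R\to\Hom(\Ind_N^\Gamma W,V),\qquad\tilde\beta:R\to\Hom(V',\Ind_N^\Gamma W)
\]
be the $\Gamma$-equivariant matrices whose components are the translates of $\theta\alpha$ and $\theta\beta$. An off-diagonal block of $\tilde\beta\Phi\tilde\alpha$ is divisible by $(g\theta)(g'\theta)$ with $gN\neq g'N$, hence by $u^e$. The diagonal blocks are the translates of $\theta^2(u_0v)^e\,\mathrm{id}_W=u^e\theta v^e\,\mathrm{id}_W$. Consequently
\[
\Psi=u^{-e}\begin{bmatrix}\tilde\beta\\ u^e\end{bmatrix}\Phi\begin{bmatrix}\tilde\alpha&u^e\end{bmatrix}
=\begin{bmatrix}u^{-e}\tilde\beta\Phi\tilde\alpha&\tilde\beta\Phi\\ \Phi\tilde\alpha&u^e\Phi\end{bmatrix}
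\]
has polynomial entries, and so is a matrix on $R$.

Where $u\neq0$, the image of $\Psi(y)$ is isomorphic to that of $\Phi(y)$. Thus $\Psi$ has the same rank as $\Phi$, and it satisfies the inequality in $(*)$ at $y_H$ for $H\in\fam'$. At $y_K$, the block $W\to W$ of $\Psi$ is multiplication by the nonzero scalar $\theta(y_K)v(y_K)^e$, so $\im\Psi(y_K)\geq W|_K=mW_K$. The conjugates of $K$ are handled by equivariance.
\end{proof}

\section{Main Results}\label{sec:main}

It remains to construct economical torsors for small groups. Let $G$ be reductive and small. Put
\[
T=G^\circ,\quad\delta=\dim T\in\{0,1\},\quad\Gamma=G/T,\quad R=\C[\Gamma],\quad
\rho=\max_p\sum_{0\leq i<r_p(G)}p^{-i}.
\]
Write $\hat H$ for the preimage in $G$ of a subgroup $H\leq\Gamma$. As $T$ is central, $G$ has only finitely many elements of each finite order.

Let $H\leq\Gamma$ be a nontrivial $p$-group. Let $\hat Z_H$ be the group of central elements $z$ of $\hat H$ with $z^p=1$, and let $Z_H$ be its image in $H$. Let $a_H$ be the largest order of the image in $\Gamma$ of an elementary abelian $p$-subgroup of $G$ that centralizes $\hat H$. Such a subgroup may be assumed to contain the $p$-torsion subgroup $T[p]$, so
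\[
|Z_H|\leq a_H\leq p^{r_p(G)-\delta}.
\]
Put $c_p=p^{1-\delta}/(p-1)$ and
\[
W_H=c_p\Big(R-\frac{|Z_H|}{a_H}R^{Z_H}\Big),
\]
where $R$ is viewed as a representation of $H$. Note that $W_H\geq c_p(R/R^{Z_H})$. For the trivial subgroup, let $W_1$ have dimension $(\rho-\delta)|\Gamma|$.

\begin{lem}\label{LM:monotone}
The $W_H$ form a monotone system on the set consisting of the trivial subgroup and the subgroups of $\Gamma$ of prime power order.
\end{lem}

\begin{proof}
Compatibility with conjugation is clear. For a nontrivial $p$-group $H$, we have
\[
\frac{\dim W_H}{|\Gamma|}=c_p\Big(1-\frac1{a_H}\Big)\leq c_p\big(1-p^{\delta-r_p(G)}\big)=\sum_{0\leq i<r_p(G)}p^{-i}-\delta ,
\]
so $W_H|_1\leq W_1$.

Now let $1\neq K\leq H$, and put $Z'=Z_H\cap K$, which is a subgroup of $Z_K$. Let $A\supseteq T[p]$ be an elementary abelian $p$-group that centralizes $\hat H$. Then $A\hat Z_K$ is elementary abelian and centralizes $\hat K$, and $A\cap\hat Z_K\subseteq\hat Z_H\cap\hat K$. It follows that $a_K\geq a_H[Z_K:Z']$. For a normal subgroup $Z$ of $H$ or of $K$, the character of $|Z|R^Z$ is $|\Gamma|$ times the indicator function of $Z$. Therefore
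\[
\frac{|Z_H|}{a_H}R^{Z_H}\Big|_K=\frac{|Z'|}{a_H}R^{Z'}\geq\frac{|Z_K|}{a_K}R^{Z_K},
\]
which means that $W_H|_K\leq W_K$.
\end{proof}

\begin{thm}\label{TH:small-upper}
If $G$ is reductive and small, then $\limsup_dm_d(G)/d\leq\rho$.
\end{thm}

\begin{proof}
Fix $\eps>0$ and let $d$ be large. Below, $p$ ranges over the prime divisors of $|\Gamma|$. Let $m$ be the least integer such that $m|\Gamma|>d$ and all $mc_p$ are integers. Then $m|\Gamma|=d+O(1)$.

\smallskip

\emph{Step 1: the torsor.} If $\delta=0$, put $V_0=0$. If $\delta=1$, put $V_0=(\Ind_T^G\chi)^m$, where $\chi$ is a faithful character of $T$. In both cases $\dim V_0=\delta m|\Gamma|$. Put $V_p=R^{mc_p}$.

Let $Y$ be the direct sum of the following representations of $\Gamma$:
\begin{itemize}
\item for each $H\leq\Gamma$ whose order has at least two prime divisors, the representation induced from the $H$-module $I\oplus I$ of Section~\ref{sec:prime-power};
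\item a copy of $R$ for each pair $(H,g)$, where $H\leq\Gamma$ is a nontrivial $p$-group and $g\in\hat H$ has order $p$.
\end{itemize}
It does not depend on $d$. Apply Theorem~\ref{TH:matrices} to the system of Lemma~\ref{LM:monotone}, with $b=\dim Y$, to get a matrix $\Phi:Y\to\Hom(V,V')$.

For a nontrivial $p$-group $H$, the subspace $V_p^{Z_H}$ is a sum of isotypic components of the $H$-module $V_p$, and the sum of the other components is $\leq mW_H$. By Lemma~\ref{LM:generic} and \eqref{EQ:codim}, there is a matrix $\alpha_p:Y\to\Hom(V_p,V)$ such that
\begin{equation}\label{EQ:kernel}
\ker\big(\Phi(y)\alpha_p(y)\big)\subseteq V_p^{Z_H}\qquad\text{whenever $H=\Gamma_y$ is a nontrivial $p$-group.}
\end{equation}
This condition is constructible, so it holds at all geometric points of $Y$.

Let $\overline E\subseteq Y\times V_0\times V'$ be the closure of $\{(y,v_0,v'):v'\in\im\Phi(y)\}$. Then
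\[
\dim\overline E=\dim Y+\dim V_0+\rank\Phi\leq(\rho+\eps)d+O(1).
\]
Let $E\subseteq\overline E$ be the set of points with trivial stabilizer in $G$. If $\delta=1$, it is the preimage of the free locus of $\Gamma$ in a subvariety of $Y\times\bbP(V_0)\times V'$. In either case, $E$ is open in $\overline E$ and is a $G$-torsor over a quasi-projective scheme. It suffices to show that every $G$-torsor $P\to S$ with $S\in\catC_d$ maps equivariantly to $E$.

\smallskip

\emph{Step 2: a general section.} The fixed subspace in $V_0\oplus V_p$ of an element $g\in G$ of order $p$ has codimension $m|\Gamma|$. This is clear if $g\in T$. Otherwise $V_0\oplus V_p$ is a free $\C[\langle g\rangle]$-module of dimension $(\delta+c_p)m|\Gamma|=\frac p{p-1}m|\Gamma|$, which gives the same value. By Lemma~\ref{LM:avoid}, applied to $V_0\oplus\bigoplus_pV_p$, there are equivariant morphisms $w_0:P\to V_0$ and $w_p:P\to V_p$ such that, at every geometric point $x$ of $P$:
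\begin{enumerate}[label=(\alph*)]
\item no nontrivial element of $T$ fixes $w_0(x)$;
\item no element of order $p$ fixes $(w_0(x),w_p(x))$.
\end{enumerate}

\smallskip

\emph{Step 3: the auxiliary parameters.} For a pair $(H,g)$ as in Step 1, consider the closed $T$-stable set
\[
B_{H,g}=\{x\in P\,:\,gw_0(x)=w_0(x),\ \ gw_p(x)-w_p(x)\in V_p^{Z_H}\}.
\]
We claim that its translates under $\hat H$ have no common point. Suppose that $x$ is a common geometric point. The normal closure $N$ of $g$ in $\hat H$ then fixes $w_0(x)$, and fixes $w_p(x)$ modulo $V_p^{Z_H}$. By (a), $N\cap T=1$, so $N$ is a nontrivial finite $p$-group. The $p$-group $H$ acts on it by conjugation and so fixes an element $z\in N$ of order $p$. Thus $z\in\hat Z_H$. The vector $zw_p(x)-w_p(x)$ lies both in the image and in the kernel of $z-1$, so it is zero. This contradicts (b) and proves the claim.

The quotient $P'=P/T$ is an affine $\Gamma$-torsor over $S$. The image of $B_{H,g}$ in $P'$ is closed, and its $H$-translates have no common point. Hence $1=\sum_{h\in H}h\phi_h$ for some functions $\phi_h$ on $P'$ that vanish on this image. Averaging over $H$ gives a single such function $\phi$ with $\sum_{h\in H}h\phi=1$. The equivariant morphism
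\[
P'\to R,\qquad x\mapsto\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}x)\gamma ,
\]
takes no $H$-fixed value on the image of $B_{H,g}$, since at such a point all the $h\phi$ would vanish.

For a subgroup $H$ whose order has at least two prime divisors, apply Theorem~\ref{TH:no-fixed} to $P'\to P'/H$. The resulting morphism extends to a $\Gamma$-equivariant morphism $P'\to\Ind_H^\Gamma(I\oplus I)$ that takes no $H$-fixed value.

Together, these morphisms form an equivariant morphism $s:P\to P'\to Y$ such that, at every geometric point $x$:
\begin{enumerate}[label=(\alph*),start=3]
\item $\Gamma_{s(x)}$ is trivial or has prime power order;
\item if $H=\Gamma_{s(x)}$ is a nontrivial $p$-group, then $x$ lies in no $B_{H,g}$.
\end{enumerate}

\smallskip

\emph{Step 4: the specialization.} Let $S_p\subseteq S$ be the closed set over which $p$ divides $|\Gamma_{s(x)}|$. By (c), these sets are pairwise disjoint. Choose functions $e_p$ on $S$ with $e_p=1$ on $S_p$ and $e_p=0$ on $S_{p'}$ for $p'\neq p$. Define an equivariant morphism $F:P\to\overline E$ by
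\[
F=\Big(s,\ w_0,\ \Phi(s)\sum_pe_p\,\alpha_p(s)\,w_p\Big).
\]
Suppose that $F(x)$ has a nontrivial stabilizer for some geometric point $x$. Then it is fixed by an element $g$ of prime order, and $g\notin T$ by (a). By (c), $H=\Gamma_{s(x)}$ is a nontrivial $p$-group, where $p$ is the order of $g$. The last component of $F(x)$ is then the image of $w_p(x)$ under the $H$-linear map $\Phi(s(x))\alpha_p(s(x))$. Since $g$ fixes it, \eqref{EQ:kernel} gives $x\in B_{H,g}$, which contradicts (d). Hence $F$ maps $P$ to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
By Lemma~\ref{LM:reductions}(i) and the Levi decomposition, passing to $G/\rad_u(G)$ changes neither $m_d(G)$ nor $r_p(G)$. So let $G$ be reductive. If $G$ is not small, combine Corollary~\ref{CR:two-upper} and Proposition~\ref{PR:two-lower}. If $G$ is small, the upper bound is Theorem~\ref{TH:small-upper}. For the lower bound, Lemma~\ref{LM:reductions}(ii) and Theorem~\ref{TH:griesmer} give
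\[
m_d(G)\geq(d+1)\sum_{0\leq i<r_p(G)}p^{-i}-\dim G
\]
for every prime $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:finite-type}]
Again we may take $G$ reductive. The first assertion is Proposition~\ref{PR:two-lower}. As $m_d^\ft(G)\leq m_d(G)$, the second follows from it and Theorem~\ref{TH:main} when $G$ is not small. The only nontrivial connected small reductive group is $\uGm$, for which $\rho=1$. For this group and $d\geq3$, Lemma~\ref{LM:nori} shows that $c_1^{d-1}\neq0$ in $\HH^{2d-2}(X,\Q)$ for the base $X$ of a weakly versal torsor. Hence $m_d^\ft(\uGm)\geq d-1$.
\end{proof}

We finish by showing that the free loci of representations cannot replace the construction in Theorem~\ref{TH:small-upper}.

\begin{example}\label{EX:S3}
Let $V$ be a representation of $S_3$ containing the two-dimensional irreducible representation $a$ times and the sign character $b$ times. The fixed spaces of a $3$-cycle and of a transposition have codimensions $2a$ and $a+b$. If both exceed $d$, then $\dim V\geq2a+b\geq\frac32(d+1)$. Theorem~\ref{TH:main} gives $m_d(S_3)=d+o(d)$. So cubic \'etale algebras over $d$-dimensional rings need asymptotically no more parameters than line bundles do.
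\end{example}

\end{document}
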